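# Minimal two-correlations of one-dependent processes and dual pairs of power series

Claude

*Autonomous unpublished manuscript*

**Abstract**

The runs of a one-dependent process give two power series that are related like the Hilbert series of a Koszul algebra and of its dual. We use them to show that two-block factors minimize the two-correlation among one-dependent processes of density $\alpha$ exactly when $\alpha\le 1/3$ or $\alpha\ge 2/3$.

## Introduction

Let $X=(X_i)_{i\in\mathbb Z}$ be a stationary process with values in $\{0,1\}$. It is *one-dependent* if $(X_i)_{i<0}$ is independent of $(X_i)_{i>0}$. It is a *two-block factor* if $X_i=F(U_i,U_{i+1})$ for a measurable function $F$ and independent, identically distributed $U_i$. Every two-block factor is one-dependent. The numbers
$$\alpha=P(X_1=1),\qquad \beta=P(X_1=X_2=1)$$
are the *density* and the *two-correlation* of $X$. For a given $\alpha$, one asks how large and how small $\beta$ can be.

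For two-block factors both answers are known. The maximum goes back to Katz [K], and the minimum $b(\alpha)$ was found by de Valk [V]. His theorem can be stated as follows. For $0\le\alpha<1/2$, let $n$ be the integer with $1/(n+1)<1-2\alpha\le 1/n$, and define $\lambda>\mu\ge0$ by
$$n\lambda+\mu=1,\qquad n\lambda^2+\mu^2=1-2\alpha. \tag{0.1}$$
Then
$$b(\alpha)=\text{the coefficient of } t^3 \text{ in } (1+\lambda t)^n(1+\mu t). \tag{0.2}$$
Moreover $b(1/2)=1/6$, and $b(\alpha)=2\alpha-1+b(1-\alpha)$.

Aaronson, Gilat, Keane and de Valk [AGKV] discovered one-dependent processes that are not two-block factors. (See [HL] for later examples.) Gandolfi, Keane and de Valk [GKV] proved in 1989 that this larger class has the same maximal two-correlation. For the minimum they obtained only partial results. The question left open is whether the infimum $m(\alpha)$ of $\beta$ over all one-dependent processes of density $\alpha$ equals $b(\alpha)$. We answer it for every $\alpha$.

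**Theorem 1.** *If $\alpha\le1/3$ or $\alpha\ge2/3$, then $m(\alpha)=b(\alpha)$. If $1/3<\alpha<2/3$, then*
$$m(\alpha)<b(\alpha).$$
*Furthermore, $m(\alpha)\ge\alpha^3$ for $\alpha\ge1/3$, and $m(\alpha)=\alpha^3+O\big((\alpha-\tfrac13)^{3/2}\big)$ as $\alpha\downarrow1/3$.*

Thus the right derivative of $m$ at $1/3$ is $1/3$, while that of $b$ is $2/3$.

The value $b(1/2)=1/6$ is attained by the *ascent process*, in which $X_i=1$ when $U_i<U_{i+1}$ and the $U_i$ are uniform on $[0,1]$. For this process $n-1$ consecutive ones have probability $1/n!$. Our second theorem shows that any finite number of these probabilities can be moved in any direction.

**Theorem 2.** *For every $N\ge2$ there is a $\delta>0$ with the following property. If $|x_n-1/n!|<\delta$ for $2\le n\le N$, then some stationary one-dependent process satisfies*
$$P(X_1=\dots=X_{n-1}=1)=x_n,\qquad 2\le n\le N.$$

The method has a parallel in quadratic algebras. In [GGRSW] the Hilbert series of the algebra $Q_n$ of pseudo-roots is computed by cutting basis strings at the places where they pass from one part of the alphabet to the other. The result is then matched with the series of the dual algebra through the identity $H(Q_n,t)H(Q_n^!,-t)=1$. We use the same identity for strings with real weights. We cut a string where it switches between $0$ and $1$. A block of ones is governed by a series $h$, and a block of zeros by the dual series $1/h(-t)$. Positivity of all weights is thereby reduced to an estimate for a single block.

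The link between Koszul algebras and one-dependent processes is due to Polishchuk and Positselski [PP, Chapter 7]; see also [BDF]. The material of Section 1 is known, and we prove it in the form we need. Invariant regions were already used to establish positivity in [AGKV]. We do not claim the equality in Theorem 1 as new: as we recall, it is among the partial results of [GKV], and our proof follows Fisher's argument [F] for triangles in graphs.

The new results are the strict inequality, the behavior at $1/3$, and Theorem 2. We know of no earlier proof of them. We do not determine the exact value of $m(\alpha)$ for $1/3<\alpha<2/3$. The older probabilistic literature is cited from memory, and de Valk's theorem is the only result from it used in the proofs.

Section 1 translates the problem into one about power series, and Section 2 gives the lower bounds. In Section 3 we construct processes from cubic polynomials with two non-real zeros. In Section 4 we show that negative weights can be absorbed by an exponential factor. Theorem 2 is proved in Section 5 and Theorem 1 in Section 6.

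## 1. Generalities about admissible series

A *series* will mean a formal power series $h=1+h_1t+h_2t^2+\cdots$ with real coefficients. Its *dual* is
$$h^!(t)=1/h(-t).$$
A *string* is a finite, possibly empty, word in the letters $0$ and $1$.

A *realization* of $h$ consists of a real vector space $E$, operators $A$ and $B$ on $E$, a vector $x$ and a linear form $y$ such that
$$(A+B)v=y(v)\,x\quad(v\in E),\qquad y(A^{n-1}x)=h_n\quad(n\ge1).$$
Put $T_1=A$ and $T_0=B$. For a string $w=w_1\dots w_k$, put $T_w=T_{w_k}\cdots T_{w_1}$.

Every series has a *standard realization*, given by $E=\mathbb R[[t]]$ and
$$AU=\frac{U-U(0)}t,\qquad BU=\frac{U(0)h-U}t,\qquad x=Ah,\qquad y(U)=U(0).$$

**Lemma 1.1.** *There is a unique function $w\mapsto h[w]$ on strings such that $h[1^{n-1}]=h_n$ for $n\ge1$ and*
$$h[u0v]+h[u1v]=h[u]\,h[v] \tag{1.1}$$
*for all strings $u,v$. In every realization, $h[w]=y(T_wx)$.*

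*Proof:* Uniqueness follows by induction on the number of zeros. The function $y(T_wx)$ has the required properties because $T_v(A+B)T_ux=y(T_ux)\,T_vx$. ∎

**Lemma 1.2.** *In the standard realization put $SU=U(-t)\,h^!(t)$. Then $SB=AS$, and*
$$\sum_{k\ge0}y(B^kU)\,t^k=U(-t)\,h^!(t). \tag{1.2}$$
*In particular, $h[0^{n-1}]$ is the coefficient $h^!_n$ of $t^n$ in $h^!$.*

*Proof:* We have
$$SBU=\frac{U(0)h(-t)-U(-t)}{-t\,h(-t)}=\frac{SU-U(0)}t=ASU.$$
Since $yS=y$, it follows that $y(B^kU)=y(A^kSU)$, which is (1.2). For the last assertion, note that $Sx=(h^!-1)/t$. ∎

We call $h$ *admissible* if $h_1>0$ and $h[w]\ge0$ for every string $w$. Replacing $t$ by $ct$ with $c>0$ multiplies the weight of a string of length $k$ by $c^{k+1}$. So this substitution preserves admissibility.

**Lemma 1.3.** *The formula $P(X_1\dots X_k=w)=h[w]$ gives a bijection between admissible series with $h_1=1$ and laws of stationary one-dependent processes. Under this bijection $\alpha=h_2$ and $\beta=h_3$.*

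*Proof:* The cylinder probabilities of a one-dependent process satisfy (1.1), so Lemma 1.1 identifies them with the weights of a series. Conversely, let $h$ be admissible with $h_1=1$. When $u$ or $v$ is empty, (1.1) gives Kolmogorov's consistency conditions on both sides, and hence a stationary process. For general $u$ and $v$, (1.1) says that this process is one-dependent. ∎

**Lemma 1.4.** *Given realizations of $g$ and $h$ on $E_g$ and $E_h$, the formulas*
$$A(u,v)=\big(Au,\;Av+y(u)x\big),\qquad B(u,v)=\big(Bu+y(v)x,\;Bv\big),$$
*together with the vector $(x,x)$ and the form $y(u)+y(v)$, define a realization of $gh$ on $E_g\oplus E_h$. If $g$ and $h$ are admissible, then so is $gh$.*

*Proof:* The sum of the two operators sends $(u,v)$ to $(y(u)+y(v))(x,x)$. Also,
$$A^{n-1}(x,x)=\Big(A^{n-1}x,\;A^{n-1}x+\sum_{j=1}^{n-1}g_jA^{n-1-j}x\Big),$$
and the form takes the value $(gh)_n$ on this vector.

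Now suppose that $g$ and $h$ are admissible. In each of $E_g$ and $E_h$ take the convex cone generated by the vectors $T_wx$. It contains $x$, it is preserved by $A$ and $B$, and $y$ is nonnegative on it. The product of the two cones has the same three properties. ∎

**Examples.** (a) For $\lambda>0$ the series $1+\lambda t$ is admissible. Take $E=\mathbb R$, $A=0$, $B=\lambda$, $x=\lambda$ and $y(v)=v$.

(b) For $K>0$ the series $e^{Kt}$ is realized on $C[0,K]$ by the constant function $x=1$, the form $I(\varphi)=\int_0^K\varphi$, and the operators
$$(J\varphi)(s)=\int_0^s\varphi,\qquad (J'\varphi)(s)=\int_s^K\varphi .$$
For $K=1$ this gives the ascent process.

Finally, suppose that $h=\prod_i(1+\lambda_it)$ with complex numbers $\lambda_i$. Put $\pi_k=\sum_i\lambda_i^k$. If $\pi_1=1$, then Newton's identities give
$$h_2=\frac{1-\pi_2}2,\qquad h_3=\frac{1-3\pi_2+2\pi_3}6. \tag{1.3}$$

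## 2. The lower bounds

Throughout this section $h$ is admissible, with $h_1=1$, $h_2=\alpha$ and $h_3=\beta$.

**Lemma 2.1.** *Let $q(t)=1-t+\alpha t^2-\beta t^3$. Then $1/q$ has nonnegative coefficients.*

*Proof:* In the standard realization put $U=A^3x=\sum_{j\ge0}h_{j+4}t^j$. Then $h(-t)=q(t)+t^4U(-t)$. Multiplying by $h^!(t)$ and using (1.2), we obtain
$$1=q\,h^!+t^4Z,\qquad Z=\sum_{k\ge0}h[1110^k]\,t^k .$$
Hence $1/q=h^!+t^4Z/q$. The series $h^!$ and $Z$ have nonnegative coefficients, so the lemma follows by induction on the degree. ∎

**Proposition 2.2.** *If $\alpha\le1/3$, then $\beta\ge b(\alpha)$. If $\alpha\ge1/3$, then $\beta\ge\alpha^3$.*

*Proof:* Put $G(z)=z^3-z^2+\alpha z$. The poles of $1/q$ are the reciprocals of the nonzero roots of $G(z)=\beta$. By Lemma 2.1 and Pringsheim's theorem, this equation has a positive root $\rho$ such that all its roots have modulus at most $\rho$. The roots add up to $1$, so $\rho\ge1/3$.

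If $\alpha\le1/4$, then $b(\alpha)=0$ and there is nothing to prove. Let $1/4\le\alpha\le1/3$. The minimum of $G$ on $[1/3,\infty)$ is attained at $\lambda=(1+\sqrt{1-3\alpha})/3$. Therefore
$$\beta=G(\rho)\ge G(\lambda)=\lambda^2(1-2\lambda),$$
and the right side is $b(\alpha)$ by (0.1) and (0.2).

Let $\alpha\ge1/3$. The two roots other than $\rho$ have sum $1-\rho$ and product at most $\rho^2$. Hence $\alpha\le\rho(1-\rho)+\rho^2=\rho$. Since $G$ is now increasing on $\mathbb R$, we get $\beta=G(\rho)\ge G(\alpha)=\alpha^3$. ∎

## 3. A family of admissible cubics

Let $\omega=e^{\pi i/3}$. For $0\le\varepsilon\le1/2$ define
$$c(t)=\prod_{z\in\{1,\omega,\bar\omega\}}\big(1+(1+\varepsilon z)t\big)=1+p_1t+p_2t^2+p_3t^3 .$$
The elementary symmetric functions of $1,\omega,\bar\omega$ are $2,2,1$. Therefore
$$p_1=3+2\varepsilon,\qquad p_2=3+4\varepsilon+2\varepsilon^2,\qquad p_3=1+2\varepsilon+2\varepsilon^2+\varepsilon^3,$$
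and so
$$p_2-2p_3=1-2\varepsilon^2-2\varepsilon^3>0. \tag{3.1}$$

**Lemma 3.1.** *The series $(1-t)^jc^!(t)$ has nonnegative coefficients for $0\le j\le3$.*

*Proof:* It is enough to treat $j=3$. Put $s=\varepsilon t/(1-t)$. Then $c(-t)=(1-t)^3(1-2s+2s^2-s^3)$, whence
$$(1-t)^3c^!(t)=\frac1{1-2s+2s^2-s^3}=\frac{1+2s+2s^2+s^3}{1-s^6}.$$
The last expression has nonnegative coefficients as a series in $t$. ∎

**Proposition 3.2.** *The series $c$ is admissible.*

*Proof:* We use the standard realization and the cone
$$\mathcal C=\{u_0+u_1t\mid 0\le u_1\le u_0\}.$$
Let $U=u_0+u_1t\in\mathcal C$. Put $y_k=y(B^kU)$ for $k\ge0$, and $y_{-1}=0$. By (1.2),
$$(1-t)\sum_{k\ge0}y_kt^k=\big((u_0-u_1)(1-t)+u_1(1-t)^2\big)\,c^!(t).$$
Lemma 3.1 now gives
$$0\le y_0\le y_1\le y_2\le\cdots. \tag{3.2}$$

We claim that $AB^kU\in\mathcal C$ for all $k\ge0$. For $k=0$ we have $AU=u_1\in\mathcal C$. In general,
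$$B(v_0+v_1t+v_2t^2)=(p_1v_0-v_1)+(p_2v_0-v_2)t+p_3v_0t^2 .$$
So the coefficient of $t^2$ in $B^kU$ is $p_3y_{k-1}$ for all $k\ge0$. For $k\ge1$ it follows that
$$AB^kU=(p_2y_{k-1}-p_3y_{k-2})+p_3y_{k-1}t .$$
By (3.1) and (3.2),
$$p_2y_{k-1}-p_3y_{k-2}\ge(p_2-p_3)y_{k-1}\ge p_3y_{k-1}\ge0,$$
which proves the claim.

The constant polynomial $1$ lies in $\mathcal C$, and $x=B1$. Hence $c[w]=y(T_{0w}1)$. Cut the string $0w$ into blocks $0^k1$, followed by one final block $0^k$, where each $k\ge0$. Each block $0^k1$ maps $\mathcal C$ into itself by the claim. The final block gives a nonnegative value by (3.2). ∎

Rescaling $t$ gives the following statement.

**Corollary 3.3.** *If $\nu>0$ and $0\le\eta\le\nu/2$, then $\prod_{z\in\{1,\omega,\bar\omega\}}(1+(\nu+\eta z)t)$ is admissible.*

**Example.** For $\nu=2$ and $\eta=1$ we obtain $1+8t+22t^2+21t^3$. The corresponding process has density $11/32$ and never takes the value $1$ three times in a row. Its two-correlation is $21/512=0.0410\ldots$, whereas $b(11/32)=0.0438\ldots$. The lower bound of Proposition 2.2 is $0.0406\ldots$.

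## 4. Absorbing negative weights

The next proposition starts with a series $f$ for which only the constant strings are assumed to have positive weight. Other weights $f[w]$ may be negative.

**Proposition 4.1.** *Let $0<\gamma\le1\le C$. Suppose that*

(a) *$f_n\ge\gamma$ and $f_n^!\ge\gamma$ for all $n\ge1$;*

(b) *$f$ has a realization on a normed space $E$ with $\|y\|\le1$, $\|x\|\le C$, and $\|A^n\|,\|B^n\|\le C$ for all $n\ge0$.*

*Then $e^{2Kt}f(t)$ is admissible for every $K\ge8C^3/\gamma^2$.*

*Proof:* Apply Lemma 1.4 twice to the product $e^{Kt}\cdot f\cdot e^{Kt}$. This gives a realization on $C[0,K]\oplus E\oplus C[0,K]$ with operators
$$\mathbf A(\varphi,v,\psi)=\big(J\varphi,\;Av+I(\varphi)x,\;J\psi+I(\varphi)+y(v)\big),$$
$$\mathbf B(\varphi,v,\psi)=\big(J'\varphi+y(v)+I(\psi),\;Bv+I(\psi)x,\;J'\psi\big).$$
Here numbers are regarded as constant functions. The distinguished vector is $\mathbf x=(1,x,1)$, and the form is $\mathbf y=I(\varphi)+y(v)+I(\psi)$.

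Put $\theta=\gamma/(2C)$, and define two cones:
$$\mathcal C_-=\{\varphi\ge0,\ \psi\ge0,\ \|v\|\le\theta I(\varphi)\},\qquad \mathcal C_+=\{\varphi\ge0,\ \psi\ge0,\ \|v\|\le\theta I(\psi)\}.$$
The form $\mathbf y$ is nonnegative on both cones, because $\theta\le1$. The vector $\mathbf x$ lies in both, because $C\le\theta K$. We shall prove that
$$\mathbf A^n\mathcal C_-\subseteq\mathcal C_+,\qquad \mathbf B^n\mathcal C_+\subseteq\mathcal C_-\qquad(n\ge1). \tag{4.1}$$
This suffices. Indeed, cut a string $w$ into maximal blocks of equal letters. By (4.1), the successive blocks carry $\mathbf x$ back and forth between the two cones, so $\mathbf y(T_w\mathbf x)\ge0$.

Let $(\varphi,v,\psi)\in\mathcal C_-$, and write $(\varphi_k,v_k,\psi_k)=\mathbf A^k(\varphi,v,\psi)$. Then $\varphi_k=J^k\varphi\ge0$. Put
$$l_k=I(\varphi_k),\qquad L_k=l_0+\dots+l_k .$$
We have
$$v_k=A^kv+\sum_{j<k}l_jA^{k-1-j}x,\qquad \|A^kv\|\le C\theta\,l_0=\frac\gamma2\,l_0. \tag{4.2}$$
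By (a),
$$l_k+y(v_k)=l_k+\sum_{j<k}l_jf_{k-j}+y(A^kv)\ge\gamma L_k-\frac\gamma2\,l_0\ge\frac\gamma2L_k .$$
Since $\psi_{k+1}=J\psi_k+l_k+y(v_k)$, induction on $k$ shows that $\psi_{k+1}\ge\frac\gamma2L_k\ge0$ pointwise. Thus $I(\psi_n)\ge K\gamma L_{n-1}/2$ for $n\ge1$. On the other hand, (4.2) and (b) give $\|v_n\|\le2C^2L_{n-1}$. Therefore
$$\|v_n\|\le\frac{4C^2}{K\gamma}\,I(\psi_n)\le\theta I(\psi_n).$$
This is the first inclusion in (4.1).

For the second inclusion, exchange $\varphi$ with $\psi$, $J$ with $J'$, and $A$ with $B$. The same estimates apply, since $y(B^{j-1}x)=f^!_j\ge\gamma$ by Lemmas 1.1 and 1.2. ∎

## 5. Proof of Theorem 2

Fix an odd integer $M>N$, and put $\gamma=1/(2\cdot M!)$. Let $W$ be the Banach algebra of real power series $V=\sum v_nt^n$ for which $\|V\|=\sum|v_n|$ is finite. For a polynomial $g=g_2t^2+\dots+g_Nt^N$ put
$$R=\exp(t+g(t)),\qquad\text{so that}\qquad R^!=\exp(t-g(-t)).$$
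Choose $\delta_0>0$ so small that $\max_k|g_k|<\delta_0$ implies
$$\|R-e^t\|\le\gamma/2,\qquad \|R^!-e^t\|\le\gamma/2. \tag{5.1}$$
We consider only such $g$. In particular, $\|R\|\le3$ and $\|R^!\|\le3$. Define
$$f=R\cdot\frac{1+t^M}{1-t^M}.$$
Since $M$ is odd, $f^!=R^!\cdot(1+t^M)/(1-t^M)$.

**Lemma 5.1.** *The series $f$ satisfies the hypotheses of Proposition 4.1 with this $\gamma$ and with $C=9$.*

*Proof:* The coefficients of $(1+t^M)/(1-t^M)$ lie in $[0,2]$, and those in degrees divisible by $M$ are at least $1$. Hence every coefficient of $e^t(1+t^M)/(1-t^M)$ is at least $1/M!=2\gamma$. By (5.1), replacing $e^t$ by $R$ or by $R^!$ changes each coefficient by at most $\gamma$. This proves (a).

For (b) we restrict the standard realization of $f$ to
$$E=\{V/(1-t^M)\mid V\in W\},$$
normed by the norm of the numerator $V$. On numerators $A$ acts by
$$V\longmapsto\frac{V-V(0)}t+V(0)\,t^{M-1}.$$
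So $A$ preserves $E$ and $\|A\|\le1$. Clearly $\|y\|\le1$. We have $f\in E$ and $\|f\|\le6$, so $x=Af$ lies in $E$ and $\|x\|\le6$. It follows that $B$ also preserves $E$.

The operator $S$ of Lemma 1.2 acts on numerators by $V\mapsto V(-t)R^!(t)$. Its inverse is $V\mapsto V(-t)R(t)$. Both have norm at most $3$. Since $B^n=S^{-1}A^nS$, we obtain $\|B^n\|\le9$. ∎

Put $K=8\cdot9^3/\gamma^2$ and $L=2K+1$. These numbers do not depend on $g$. By Proposition 4.1, the series $h(t)=e^{2Kt/L}f(t/L)$ is admissible. Since $M>N$,
$$h(t)\equiv\exp\big(t+g(t/L)\big)\pmod{t^{N+1}}.$$
In particular $h_1=1$.

The map $(g_2,\dots,g_N)\mapsto(h_2,\dots,h_N)$ defined by this congruence is a homeomorphism of $\mathbb R^{N-1}$; its inverse is obtained by taking the logarithm. It sends $0$ to $(1/2!,\dots,1/N!)$. So the image of the cube $\max_k|g_k|<\delta_0$ is a neighborhood of that point. Theorem 2 now follows from Lemma 1.3. ∎

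## 6. Proof of Theorem 1

Passing from $X$ to $1-X$ shows that $m(\alpha)=2\alpha-1+m(1-\alpha)$. The function $b$ satisfies the same relation. So in comparing $m$ with $b$ we may assume that $\alpha\le1/2$.

Clearly $m\le b$. Proposition 2.2 gives $m(\alpha)=b(\alpha)$ for $\alpha\le1/3$, and also gives $m(\alpha)\ge\alpha^3$ for $\alpha\ge1/3$. Theorem 2, with $N=3$, $x_2=1/2$ and $x_3$ slightly smaller than $1/6$, gives $m(1/2)<b(1/2)$.

For the remaining densities we split the multiple zero of the polynomial in (0.2). Let $n\ge3$, let $\xi$ be real, and put
$$(z_1,\dots,z_n)=(1,\omega,\bar\omega,\xi,\dots,\xi).$$
Then
$$\sum z_j=2+(n-3)\xi,\qquad \sum z_j^2=(n-3)\xi^2,\qquad \sum z_j^3=-1+(n-3)\xi^3 .$$
Let $a$ be the mean of the $z_j$, and put $D_k=\sum_j(z_j-a)^k$. For $\ell>0$ and $\eta>0$ define
$$F_{\ell,\eta}(t)=\prod_{j=1}^n\big(1+(\ell+\eta(z_j-a))t\big).$$

**Lemma 6.1.** *For fixed $n$ and $\xi$, the series $F_{\ell,\eta}$ is admissible when $\eta/\ell$ is small enough. Its first three power sums are*
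$$n\ell,\qquad n\ell^2+D_2\eta^2,\qquad n\ell^3+3\ell D_2\eta^2+D_3\eta^3 .$$

*Proof:* The product of the first three factors is admissible by Corollary 3.3, with $\nu=\ell-\eta a$. The other factors have the form $1+\lambda' t$ with $\lambda'>0$. Now apply Lemma 1.4. The power sums are obtained by expanding and using $D_1=0$. ∎

**Proposition 6.2.** *If $1/3<\alpha<1/2$, then $m(\alpha)<b(\alpha)$.*

*Proof:* Let $n,\lambda,\mu$ be as in (0.1). Then $n\ge3$, and $n\ge4$ if $\mu=0$. By (0.2), (1.3) and Lemma 1.3, it suffices to find an admissible polynomial with
$$\pi_1=1,\qquad \pi_2=1-2\alpha,\qquad \pi_3<n\lambda^3+\mu^3. \tag{6.1}$$

Suppose first that $\mu>0$. Take $\xi=0$, so that $D_2=-4/n$, and put $\sigma=4\eta^2/n$. Consider the system
$$n\ell+r=1,\qquad n\ell^2+r^2=1-2\alpha+\sigma .$$
Since $\lambda\ne\mu$, the implicit function theorem gives a smooth solution $(\ell,r)$ for small $\sigma$, equal to $(\lambda,\mu)$ at $\sigma=0$. At $\sigma=0$ we have
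$$n\frac{d\ell}{d\sigma}=-\frac{dr}{d\sigma}=\frac1{2(\lambda-\mu)},\qquad\text{and hence}\qquad \frac d{d\sigma}(n\ell^3+r^3)=\frac32(\lambda+\mu).$$
For small $\eta$ we have $r>0$, so the polynomial $(1+rt)F_{\ell,\eta}(t)$ is admissible. By Lemma 6.1 it has $\pi_1=1$ and $\pi_2=1-2\alpha$, and
$$\pi_3=n\ell^3+r^3-3\ell\sigma+D_3\eta^3=n\lambda^3+\mu^3-\frac32(\lambda-\mu)\sigma+O(\sigma^{3/2}).$$
Thus (6.1) holds for small $\eta>0$.

Now suppose that $\mu=0$, so that $\lambda=1/n=1-2\alpha$ and $n\ge4$. Take
$$\xi=-\frac2{n-3+\sqrt{n(n-3)}}<0 .$$
Then $na=-\xi\sqrt{n(n-3)}>0$ and $\sum z_j^2=na^2$. It follows that
$$D_2=0,\qquad D_3=\sum z_j^3-na^3=-1+(n-3)\xi^3-na^3<0 .$$
By Lemma 6.1, the polynomial $F_{1/n,\eta}$ is admissible and satisfies (6.1) for small $\eta>0$. ∎

It remains to examine $\alpha$ near $1/3$. Take $n=3$ and $\ell=1/3$, so that $D_2=-4/3$. By Lemma 6.1 and (1.3), for small $\eta$ the polynomial $F_{1/3,\eta}$ defines a process with
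$$\alpha=\frac13+\frac23\eta^2,\qquad \beta=\frac1{27}+\frac13\Big(\alpha-\frac13\Big)+\frac{D_3}3\eta^3 .$$
Therefore $m(\alpha)\le\alpha^3+O\big((\alpha-\frac13)^{3/2}\big)$ as $\alpha\downarrow1/3$. Together with the bound $m(\alpha)\ge\alpha^3$, this gives the last assertion of Theorem 1. ∎

## References

[AGKV] J. Aaronson, D. Gilat, M. Keane and V. de Valk, *An algebraic construction of a class of one-dependent processes*, Ann. Probab. 17 (1989), 128–143.

[BDF] A. Borodin, P. Diaconis and J. Fulman, *On adding a list of numbers (and other one-dependent determinantal processes)*, Bull. Amer. Math. Soc. 47 (2010), 639–670.

[F] D. C. Fisher, *Lower bounds on the number of triangles in a graph*, J. Graph Theory 13 (1989), 505–512.

[GKV] A. Gandolfi, M. Keane and V. de Valk, *Extremal two-correlations of two-valued stationary one-dependent processes*, Probab. Theory Related Fields 80 (1989), 475–480.

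[GGRSW] I. Gelfand, S. Gelfand, V. Retakh, S. Serconek and R. L. Wilson, *Hilbert series of quadratic algebras associated with pseudo-roots of noncommutative polynomials*, J. Algebra 254 (2002), 279–299.

[HL] A. E. Holroyd and T. M. Liggett, *Finitely dependent coloring*, Forum Math. Pi 4 (2016), e9.

[K] M. Katz, *Rearrangements of (0,1) matrices*, Israel J. Math. 9 (1971), 53–72.

[PP] A. Polishchuk and L. Positselski, *Quadratic Algebras*, University Lecture Series 37, Amer. Math. Soc., 2005.

[V] V. de Valk, *The maximal and minimal 2-correlation of a class of 1-dependent 0–1 valued processes*, Israel J. Math. 62 (1988), 181–205.
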